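# Disjunctive Stable Models under Recursive Composition: An Optimal Module Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

A module system is most useful when the meaning of a program can be assembled from the meanings of its parts. For disjunctive logic programs, the module theorem of Janhunen, Oikarinen, Tompits, and Woltran achieves this with a natural join of stable models, provided that no positive cycle passes through two modules. In this paper, we remove that proviso. The stable models of an arbitrary composition of DLP-functions form a union of natural joins, indexed by *contracts* over the module interfaces, in which each factor depends on one module only. We then determine exactly how many joins any theorem of this form needs, both for any number of modules that share no disjunctive rules and for two arbitrary modules. If two modules each contribute $m$ interface atoms to a positive recursion, the optimum is a poly-Bernoulli number for normal and head-cycle-free programs, and it is $2^{(1+o(1))\binom{2m}{m}}$ for disjunctive programs. The lower bounds are unconditional. We also characterize the compositions for which the original single join is correct and stays correct when rules are deleted and facts are added.

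## 1. Introduction

Large programs are written, tested, and understood one piece at a time. This works because a piece interacts with its surroundings only through an interface, so that a limited amount of information about each piece suffices to predict the behavior of the whole. Mutual recursion between pieces puts this principle under strain, since each piece may appear justified only because it assumes the conclusions of another.

In *answer-set programming* (ASP), the basic compositionality result for disjunctive programs is the *module theorem* of Janhunen, Oikarinen, Tompits, and Woltran (2009, Theorem 5.7). It concerns programs with an input/output interface, called *DLP-functions*, and states that

$$\mathrm{SM}(\Pi_1\oplus\cdots\oplus\Pi_n)=\mathrm{SM}(\Pi_1)\bowtie\cdots\bowtie\mathrm{SM}(\Pi_n)\tag{1}$$

if no strongly connected component of the positive dependency graph is shared by two modules. Some hypothesis is needed: the modules $a\leftarrow b$ and $b\leftarrow a$ both accept $\{a,b\}$, but their composition does not. Extensions to richer languages retain a hypothesis of this kind (Babb & Lee, 2012; Harrison & Lifschitz, 2016; Fandinno & Lierler, 2023). Other approaches admit positive cycles by enriching the models or introducing new atoms (Damásio & Moura, 2015; Ji, Wan, Huo, & Yuan, 2015). To our knowledge, it has not been determined how much additional information is necessary.

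Our goal is a module theorem that applies to every composition and departs from (1) as little as possible. We consider identities

$$\mathrm{SM}(\Pi_1\oplus\cdots\oplus\Pi_n)=\bigcup_{\lambda\in\Lambda}\ \sigma_{\lambda,1}(\Pi_1)\bowtie\cdots\bowtie\sigma_{\lambda,n}(\Pi_n),\tag{2}$$

where each operator $\sigma_{\lambda,j}$ sees only its own module. The index $\lambda$ is all that the modules must agree on besides the truth values of common atoms. Hence $\log_2|\Lambda|$ measures the cost of recursion across modules, and (1) has cost zero.

**Structure and Preview of Results** Section 2 recalls DLP-functions and introduces *architectures*, which record the interfaces of modules and the places where recursion between them may occur. In Section 3, we analyze compositions through unfounded sets. This yields the weakest hypothesis for (1) that survives the deletion of rules and the addition of facts (Theorem 3.6).

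The main result has two halves. In Section 4, we prove an identity of the form (2) with no restriction on dependencies (Theorem 4.7). It reduces to (1) under the original hypothesis. In Section 5, we determine the least possible $|\Lambda|$ over *all* choices of operators (Theorems 5.6, 5.7, and 5.8). Section 6 evaluates these optima. For two modules that each contribute $m$ interface atoms to a shared component, the outcome is as follows.

| Compositions | Least number of joins | Its binary logarithm |
|---|---|---|
| normal, or head-cycle-free | the poly-Bernoulli number $B_m^{(-m)}$ | $2m\log_2m+O(m)$ |
| disjunctive, no shared rules | the number of antichains of an explicit poset | $(1+o(1))\binom{2m}{m}$ |
| arbitrary | given by Theorem 5.7 | $(1+o(1))\binom{2m}{m}$ |

Section 7 compares the results with earlier work, and Section 8 concludes.

## 2. DLP-Functions and Their Architectures

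We first recall the framework of Janhunen et al. (2009). A *rule* has the form $A\leftarrow B,{\sim}C$, where the head $A$, the positive body $B$, and the negative body $C$ are finite sets of atoms. The head is read as a disjunction.

**Definition 2.1** *A* DLP-function *is a quadruple $\Pi=\langle R,I,O,H\rangle$, where $I$, $O$, and $H$ are disjoint finite sets of input, output, and hidden atoms, and $R$ is a finite set of rules over $\mathrm{At}(\Pi)=I\cup O\cup H$ in which every non-empty head meets $O\cup H$.*

We call $D=O\cup H$ the set of *defined* atoms. For $M\subseteq\mathrm{At}(\Pi)$, the reduct $R^M$ contains $A\leftarrow B$ for each rule $A\leftarrow B,{\sim}C$ of $R$ with $C\cap M=\emptyset$. The interpretation $M$ is a *stable model*, written $M\in\mathrm{SM}(\Pi)$, if $M\models R^M$ and no $N\subsetneq M$ with $N\cap I=M\cap I$ satisfies $R^M$.

The *positive dependency graph* has vertex set $D$. It has an edge from $b$ to $a$ whenever some rule has $a$ in its head and $b$ in its positive body. Its strongly connected components are called SCCs. We say that $\Pi$ is *head-cycle-free* if no head contains two atoms of one SCC.

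**Definition 2.2** *DLP-functions $\Pi_j=\langle R_j,I_j,O_j,H_j\rangle$, $1\le j\le n$, are* composable *if, for all $j\ne k$, we have $H_j\cap\mathrm{At}(\Pi_k)=\emptyset$ and $O_j\cap O_k=\emptyset$, and every rule of $R_k$ whose head meets $O_j$ belongs to $R_j$. Their* composition *is*

$$\Pi_1\oplus\cdots\oplus\Pi_n=\Big\langle\bigcup_jR_j,\ \bigcup_jI_j\setminus\bigcup_jO_j,\ \bigcup_jO_j,\ \bigcup_jH_j\Big\rangle .$$

From now on, $\Pi=\langle R,I,O,H\rangle$ denotes such a composition, and $D_j=O_j\cup H_j$. The sets $D_j$ partition $D$, and composability implies that

$$\text{every rule of }R\text{ whose head meets }D_j\text{ belongs to }R_j.\tag{3}$$

For $M\subseteq\mathrm{At}(\Pi)$, put $M_j=M\cap\mathrm{At}(\Pi_j)$. The *natural join* $\mathcal M_1\bowtie\cdots\bowtie\mathcal M_n$ of sets $\mathcal M_j\subseteq2^{\mathrm{At}(\Pi_j)}$ consists of all $M\subseteq\mathrm{At}(\Pi)$ such that $M_j\in\mathcal M_j$ for every $j$.

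A subset of $D$ is *shared* if it meets at least two of the sets $D_j$. A rule is *shared* if its head meets at least two of the sets $O_j$, and *private* otherwise. The *link atoms* are the elements of

$$X=\bigcup_jO_j\ \cap\ \bigcup_jI_j .$$

Note that $D\cap I_j\subseteq X$. Moreover, the head of a private rule of $R_j$ is disjoint from $X\cap I_j$. Indeed, a rule of $R_j$ whose head meets $O_k$ for some $k\ne j$ also belongs to $R_k$. It therefore contains no atom of $H_j$, so its head meets $O_j$ as well.

**Definition 2.3** *An* architecture *$\mathcal A$ consists of finite interfaces $(I_j,O_j)$, $1\le j\le n$, with $I_j\cap O_j=\emptyset$ and the sets $O_j$ pairwise disjoint, and a family of pairwise disjoint subsets of $X$ called* blocks. *An* instance *of $\mathcal A$ is a composable tuple $(\Pi_1,\dots,\Pi_n)$ with these interfaces such that, for every shared SCC $S$ of the composition, $S\cap X$ is contained in a block.*

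Every composable tuple is an instance of an architecture, since one can take the sets $S\cap X$ as blocks. If nothing is known about dependencies, the single block $X$ will do. The original module theorem covers the case in which no blocks are needed.

**Example 2.4** *Consider*

$$\begin{aligned}\Pi_1&=\langle\{a\leftarrow b_1;\ a\leftarrow b_2\},\{b_1,b_2\},\{a\},\emptyset\rangle,\\ \Pi_2&=\langle\{b_1\vee b_2\leftarrow e;\ b_1\leftarrow a;\ b_2\leftarrow a\},\{a,e\},\{b_1,b_2\},\emptyset\rangle .\end{aligned}$$

*The set $K=\{a,b_1,b_2\}$ is a shared SCC, and we take it as the only block. The join $\mathrm{SM}(\Pi_1)\bowtie\mathrm{SM}(\Pi_2)$ consists of $\emptyset$, $K$, and $K\cup\{e\}$. Only the first and the last are stable models of the composition.*

## 3. Characterizations using Unfounded Sets

In this section, we locate the reason why (1) can fail. Our tools are unfounded sets (Leone, Rullo, & Scarcello, 1997) and a variant of the elementary loops studied by Gebser, Lee, and Lierler (2011).

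### 3.1 Local and Shared Unfounded Sets

**Definition 3.1** *A rule $A\leftarrow B,{\sim}C$* supports *a set $U$ of atoms under $M$ if*

$$B\subseteq M\setminus U,\qquad C\cap M=\emptyset,\qquad\emptyset\ne A\cap M\subseteq U .$$

*A set $U$ is* unfounded *for a DLP-function under $M$ if it consists of defined atoms belonging to $M$ and no rule supports it under $M$.*

Whether a rule supports $U$ under $M$ depends only on the restrictions of $U$ and $M$ to the atoms of that rule. We use this fact throughout.

**Lemma 3.2** *Let $M\subseteq\mathrm{At}(\Pi)$.*

1. *$M\in\mathrm{SM}(\Pi)$ iff $M\models R$ and $\Pi$ has no non-empty unfounded set under $M$.*
2. *$M\in\mathrm{SM}(\Pi_1)\bowtie\cdots\bowtie\mathrm{SM}(\Pi_n)$ iff $M\models R$ and every non-empty unfounded set for $\Pi$ under $M$ is shared.*

*Proof.* We have $M\models R$ iff $M\models R^M$. Suppose this holds, and let $U\subseteq M\cap D$. Then $M\setminus U$ violates a rule $A\leftarrow B$ of $R^M$ iff $B\subseteq M\setminus U$ and $A\cap M\subseteq U$. In that case $A\cap M\neq\emptyset$, because $M$ satisfies the rule. Thus $M\setminus U\models R^M$ iff $U$ is unfounded. This proves the first item for any DLP-function.

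By (3), a rule supporting a subset of $D_j$ belongs to $R_j$. Hence a subset of $D_j$ is unfounded for $\Pi$ under $M$ iff it is unfounded for $\Pi_j$ under $M_j$. The second item follows by applying the first to each $\Pi_j$. $\square$

In particular, the left-hand side of (1) is always contained in the right-hand side.

**Definition 3.3** *A non-empty set $L\subseteq D$ is* critical *if there is an interpretation $M\supseteq L$ under which every non-empty proper subset of $L$ is supported by a rule of $R$ whose positive body meets $L$.*

**Lemma 3.4** *Every minimal non-empty unfounded set is critical.*

*Proof.* Let $U$ be such a set under $M$, and let $\emptyset\ne Z\subsetneq U$. By minimality, some rule $A\leftarrow B,{\sim}C$ supports $Z$. Then $B\subseteq M$, $C\cap M=\emptyset$, and $\emptyset\ne A\cap M\subseteq U$. Since the rule does not support $U$, we get $B\cap U\ne\emptyset$. $\square$

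### 3.2 The Scope of a Single Join

A *variant* of $(\Pi_1,\dots,\Pi_n)$ is obtained by choosing $R'\subseteq R$ and $F\subseteq D$ and replacing each $R_j$ with $(R_j\cap R')\cup\{a\leftarrow{}\mid a\in F\cap D_j\}$. Variants are composable, and the original tuple is one of them.

**Theorem 3.5 (Sufficiency)** *If $\Pi$ has no shared critical set, then (1) holds.*

*Proof.* Suppose that $M$ belongs to the right-hand side of (1) but is not stable. By Lemma 3.2, there is a minimal non-empty unfounded set under $M$, and it is shared. By Lemma 3.4, it is critical. $\square$

**Theorem 3.6** *Equation (1) holds for all variants of $(\Pi_1,\dots,\Pi_n)$ if and only if $\Pi$ has no shared critical set.*

*Proof.* ($\Longleftarrow$) The rules required by Definition 3.3 have non-empty positive bodies. Therefore a critical set of a variant is critical for $\Pi$, and Theorem 3.5 applies to every variant.

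($\Longrightarrow$) Let $L$ be shared and critical, with witness $M$. Form the variant in which $F=(M\cap D)\setminus L$ and $R'$ consists of the rules with $B\cap L\ne\emptyset$ and $A\cap M\ne\emptyset$. Then $M$ satisfies all rules of the variant, and none of them supports $L$. Any unfounded set avoids $F$ and so lies in $L$, while every non-empty proper subset of $L$ is supported by a rule of $R'$. Hence $L$ is the only non-empty unfounded set. By Lemma 3.2, $M$ is a counterexample to (1) for this variant. $\square$

**Example 3.7** *The modules $\langle\{a\leftarrow b,e\},\{b,e\},\{a\},\emptyset\rangle$ and $\langle\{b\leftarrow a,{\sim}e\},\{a,e\},\{b\},\emptyset\rangle$ share the SCC $\{a,b\}$, so the original module theorem does not apply. This set is not critical, because the two bodies are never true together. Thus (1) holds.*

## 4. Compositional Semantics

We now turn to compositions that may have shared critical sets. The idea is to list the possible intersections of such sets with $X$ and to make some module responsible for excluding each of them. We fix an architecture $\mathcal A$ and an instance of it.

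### 4.1 Contracts

**Definition 4.1** *An index $j$ is an* owner *of $T\subseteq X$ if $T\cap O_j\ne\emptyset$. A* candidate *is a non-empty subset $T$ of a block such that $T\cap I_j\ne\emptyset$ for every owner $j$ of $T$. We write $\mathcal L$ for the set of candidates and $\mathcal L_j$ for the set of candidates owned by $j$.*

These sets depend only on the architecture.

**Lemma 4.2** *If $L$ is a shared critical set, then $L\cap X\in\mathcal L$.*

*Proof.* Every non-empty proper subset $Z$ of $L$ is entered by a dependency edge from $L\setminus Z$. For $a\in L$, no such edge enters the set of atoms of $L$ from which $a$ is reachable, so this set is all of $L$. Hence $L$ lies in one SCC. This SCC is shared, and so $L\cap X$ lies in a block.

Let $j$ be any index with $Z=L\cap D_j\neq\emptyset$. As $L$ is shared, $Z\ne L$. Thus $Z$ is supported by a rule with a positive body atom $b\in L\setminus Z$. The rule belongs to $R_j$ by (3), so $b\in D\cap I_j\subseteq X$. It follows that $L\cap X$ is non-empty and meets $I_j$ for each of its owners $j$. $\square$

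**Definition 4.3** *Let $T\in\mathcal L_j$. The module $\Pi_j$* refutes *$T$ under $M_j$ if, for every $V\subseteq M_j\cap D_j$ with $V\cap X=T\cap O_j$, some rule of $R_j$ supports $V\cup(T\cap I_j)$ under $M_j$. It* privately refutes *$T$ if the supporting rule can always be chosen private.*

Informally, the module can support its part of $T$ without relying on the inputs in $T$. The condition holds vacuously if an atom of $T\cap O_j$ is false. It does not refer to the rules of any other module.

**Proposition 4.4** *An interpretation $M\subseteq\mathrm{At}(\Pi)$ is a stable model of $\Pi$ iff $M_j\in\mathrm{SM}(\Pi_j)$ for all $j$ and every candidate is refuted by one of its owners.*

*Proof.* We first show that, for each $T\in\mathcal L$,

$$\text{no owner refutes }T\iff\Pi\text{ has an unfounded set }U\text{ under }M\text{ with }U\cap X=T.\tag{4}$$

Since $D\cap I_j\subseteq X$, any $U\subseteq D$ with $U\cap X=T$ satisfies

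$$U\cap\mathrm{At}(\Pi_j)=(U\cap D_j)\cup(T\cap I_j).\tag{5}$$

If such a $U$ is unfounded, then by (5) the set $V=U\cap D_j$ shows that an owner $j$ does not refute $T$. Conversely, suppose that no owner refutes $T$. Choose a witnessing set $V_j$ for each owner $j$, and let $U$ be the union of these sets. Then $U\subseteq M\cap D$ and $U\cap X=T$. A rule supporting $U$ would have a head atom in some $V_j$. By (3) and (5), it would be a rule of $R_j$ supporting $V_j\cup(T\cap I_j)$, contrary to the choice of $V_j$. This proves (4).

If $M$ is stable, both conditions of the proposition follow from Lemma 3.2 and (4). Now suppose that all $M_j$ are stable but $M$ is not. By Lemmas 3.2 and 3.4, there is an unfounded set $U$ that is shared and critical. Then $U\cap X$ is a candidate by Lemma 4.2, and no owner refutes it by (4). $\square$

Some refutations imply others. For $T,T'\in\mathcal L_j$, write

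$$T'\preceq_jT\quad\text{iff}\quad T'\cap O_j=T\cap O_j\ \text{ and }\ T'\cap I_j\subseteq T\cap I_j .$$

A subset of $\mathcal L_j$ is *closed* if it is downward closed under $\preceq_j$.

**Lemma 4.5** *The candidates privately refuted by $\Pi_j$ under $M_j$ form a closed subset of $\mathcal L_j$.*

*Proof.* If $T'\preceq_jT$, then Definition 4.3 quantifies over the same sets $V$ for $T$ and for $T'$. The head of a private rule of $R_j$ avoids $X\cap I_j$. So if the rule supports $V\cup(T\cap I_j)$, its true head atoms lie in $V$, and it also supports the subset $V\cup(T'\cap I_j)$. $\square$

**Definition 4.6** *A* cover *of $\mathcal W\subseteq\mathcal L$ is a tuple $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_j\subseteq\mathcal L_j$ and $\mathcal W\subseteq\bigcup_j\gamma_j$. It is* closed *if each $\gamma_j$ is closed. It is* prime *if it is minimal among the closed covers of $\mathcal W$ under componentwise inclusion. The number of prime covers of $\mathcal W$ is denoted by $\mu(\mathcal W)$. A* contract *is a cover of $\mathcal L$, and we put*

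$$\mathrm{SM}(\Pi_j,\gamma_j)=\{N\in\mathrm{SM}(\Pi_j)\mid\Pi_j\text{ refutes every }T\in\gamma_j\text{ under }N\}.$$

Every linear order $<$ on $X$ gives an *order contract* $\gamma^<$, defined by

$$\gamma^<_j=\{T\in\mathcal L_j\mid\text{some }a\in T\cap O_j\text{ precedes all atoms of }T\cap I_j\}.\tag{6}$$

This is a contract because $T\in\gamma_j^<$ whenever the least atom of $T$ lies in $O_j$.

### 4.2 General Module Theorem

We can now state the first half of the main result.

**Theorem 4.7 (General Module Theorem)** *For every instance $(\Pi_1,\dots,\Pi_n)$ of an architecture $\mathcal A$,*

$$\mathrm{SM}(\Pi_1\oplus\cdots\oplus\Pi_n)=\bigcup_\gamma\ \mathrm{SM}(\Pi_1,\gamma_1)\bowtie\cdots\bowtie\mathrm{SM}(\Pi_n,\gamma_n),\tag{7}$$

*where $\gamma$ ranges over the contracts of $\mathcal A$. The union may be restricted*

1. *to prime contracts, if no rule is shared, and*
2. *to order contracts, if the composition is head-cycle-free.*

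*Proof.* By Proposition 4.4, each term of the union is contained in $\mathrm{SM}(\Pi)$. Conversely, let $M\in\mathrm{SM}(\Pi)$, and let $\delta_j$ be the set of candidates that $\Pi_j$ refutes under $M_j$. By the same proposition, $\delta$ is a contract and $M$ belongs to its term. This proves (7).

If no rule is shared, then $\delta$ is closed by Lemma 4.5. Hence some prime contract lies below $\delta$, and its term contains $M$.

Suppose now that $\Pi$ is head-cycle-free. Following Ben-Eliyahu and Dechter (1994), we list $M\cap D$ so that each atom $c$ has a rule $r_c=(A\leftarrow B,{\sim}C)$ such that

$$A\cap M=\{c\},\quad B\subseteq M,\quad C\cap M=\emptyset,\quad\text{and all atoms of }B\cap D\text{ are listed before }c.$$

To construct the list, let $U\ne\emptyset$ be the set of atoms of $M\cap D$ not yet listed. Choose an SCC $S$ that meets $U$ and is not reachable from any other SCC meeting $U$. By Lemma 3.2, some rule supports $U\cap S$. By head-cycle-freeness, it has exactly one true head atom $c$, and $c\in U\cap S$. Its positive body avoids $U\cap S$, and it avoids $U\setminus S$ by the choice of $S$. So $c$ can be listed next.

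Let $<$ be a linear order on $X$ that agrees with the list on $X\cap M$. Take $T\in\gamma_j^<$, with $a$ as in (6), and take $V$ as in Definition 4.3. Then $a\in V$. Let $c$ be the first listed atom of $V$. By (3), $r_c\in R_j$. The defined atoms in the positive body of $r_c$ are listed before $c$, so they are outside $V$. They are also listed before $a$, so they are outside $T\cap I_j$. Thus $r_c$ supports $V\cup(T\cap I_j)$. Hence $\Pi_j$ refutes $T$, and $M$ belongs to the term of $\gamma^<$. $\square$

If no SCC is shared, we may take an architecture without blocks. Then $\mathcal L=\emptyset$, there is a single contract, and (7) is exactly (1). Thus Theorem 4.7 contains Theorem 5.7 and Corollary 5.10 of Janhunen et al. (2009).

**Example 4.8** *In Example 2.4, the candidates are $\{a,b_1\}$, $\{a,b_2\}$, and $K$. Let $\gamma_1=\{\{a,b_1\},\{a,b_2\}\}$ and $\gamma_2=\{K\}$. Then*

$$\mathrm{SM}(\Pi_1,\gamma_1)=\{\emptyset,K\},\qquad\mathrm{SM}(\Pi_2,\gamma_2)=\{\emptyset,\{e,b_1\},\{e,b_2\},K\cup\{e\}\}.$$

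*Their join is $\{\emptyset,K\cup\{e\}\}$, as required. No order contract produces $K\cup\{e\}$. Under this interpretation $\Pi_1$ does not refute $K$, so some $b_i$ would have to precede $a$. But then $\Pi_2$ would have to refute $\{a,b_i\}$, and it does not.*

## 5. Optimality of the General Module Theorem

One might hope that a different semantics for modules, perhaps unrelated to unfounded sets, would need fewer joins. This section determines the exact minimum.

### 5.1 Composition Schemes

**Definition 5.1** *Let $\mathcal C$ be a class of instances of an architecture. A* composition scheme *for $\mathcal C$ consists of a set $\Lambda$ and maps $\sigma_{\lambda,j}$, each assigning a subset of $2^{\mathrm{At}(\Pi_j)}$ to every possible $j$-th module $\Pi_j$, such that (2) holds for all instances in $\mathcal C$. The* rank *of $\mathcal C$ is the least possible value of $|\Lambda|$.*

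The maps are arbitrary. They may inspect the whole text of their module and need not be computable.

The rank has an equivalent reading in terms of program transformations. Let $J$ be a set of new atoms. A *translation over $J$* maps each $\Pi_j$, independently of the other modules, to a DLP-function $\Pi_j'$ whose atoms are those of $\Pi_j$, the visible atoms $J$, and possibly new hidden atoms of its own. It is *correct* for $\mathcal C$ if, for all instances in $\mathcal C$, the projection of $\mathrm{SM}(\Pi_1')\bowtie\cdots\bowtie\mathrm{SM}(\Pi_n')$ to $\mathrm{At}(\Pi)$ equals $\mathrm{SM}(\Pi)$.

**Proposition 5.2** *There is a translation over $J$ that is correct for $\mathcal C$ iff $2^{|J|}$ is at least the rank of $\mathcal C$.*

*Proof.* A correct translation gives a scheme with $\Lambda=2^J$, by setting

$$\sigma_{\lambda,j}(\Pi_j)=\{N\cap\mathrm{At}(\Pi_j)\mid N\in\mathrm{SM}(\Pi_j'),\ N\cap J=\lambda\}.$$

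Conversely, take a scheme with $\Lambda\subseteq2^J$. By Lemma 3.2, equation (2) remains valid if each $\sigma_{\lambda,j}(\Pi_j)$ is intersected with $\mathrm{SM}(\Pi_j)$, so assume this has been done. Add $J$ to the input of $\Pi_j$. Then add one constraint to exclude each interpretation that is not of the form $N\cup\lambda$ with $\lambda\in\Lambda$ and $N\in\sigma_{\lambda,j}(\Pi_j)$. Constraints support no set, so the stable models of the resulting module are exactly these interpretations $N\cup\lambda$. Correctness follows from (2). $\square$

Our lower bounds use the fooling-set method from communication complexity (Kushilevitz & Nisan, 1997). A *hybrid* of two $n$-tuples is a tuple that agrees in each position with one of them. Put $M^*=\bigcup_j(I_j\cup O_j)$.

**Lemma 5.3** *Suppose that $\mathcal C$ contains $s$ instances without hidden atoms, each having $M^*$ as a stable model. Suppose also that any two of them have a hybrid in $\mathcal C$ for which $M^*$ is not stable. Then the rank of $\mathcal C$ is at least $s$.*

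*Proof.* Given a scheme, choose for each of these instances an index $\lambda$ whose term in (2) contains $M^*$. If two instances received the same index, then $M^*$ would belong to that term for each of their hybrids, because the $j$-th factor depends only on the $j$-th module. This contradicts (2). $\square$

### 5.2 Disjunctive Modules

We need a combinatorial property of prime covers and a way to realize closed sets by modules.

**Lemma 5.4** *Two distinct prime covers of $\mathcal W$ have a hybrid that is not a cover of $\mathcal W$.*

*Proof.* Let the covers be $\gamma$ and $\gamma'$. The sets $\gamma_j\cap\gamma_j'$ are closed. If they covered $\mathcal W$, minimality would give $\gamma=\gamma'$. Hence some $T\in\mathcal W$ lies in none of them. In each position $j$, choose one of $\gamma_j$ and $\gamma'_j$ that omits $T$. $\square$

For a closed set $\delta_j\subseteq\mathcal L_j$, let $\Pi_j[\delta_j]$ be the DLP-function with interface $(I_j,O_j)$, no hidden atoms, and the following rules:

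$$\begin{aligned}a&\leftarrow&&\text{for each }a\in O_j\text{ outside all blocks},\\ a&\leftarrow K\cap I_j&&\text{for each block }K\text{ and each }a\in K\cap O_j,\\ T\cap O_j&\leftarrow(K\cap(I_j\cup O_j))\setminus T\quad&&\text{for each }T\in\delta_j,\text{ where }K\text{ is the block containing }T.\end{aligned}$$

All heads lie in $O_j$, and every dependency edge lies inside a block. Hence any tuple $(\Pi_1[\delta_1],\dots,\Pi_n[\delta_n])$ is an instance of $\mathcal A$ without shared rules.

**Lemma 5.5** *The interpretation $M_j^*$ is a stable model of $\Pi_j[\delta_j]$. Under it, the module refutes $T\in\mathcal L_j$ iff $T\in\delta_j$.*

*Proof.* All heads are non-empty and true. Every non-empty subset of $O_j$ is supported by a rule of one of the first two kinds. So $M^*_j$ is stable by Lemma 3.2.

If $T\in\delta_j$, the rule introduced for $T$ has its body in $X\setminus T$. It therefore supports $V\cup(T\cap I_j)$ for every $V$ in Definition 4.3.

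Conversely, suppose that $T$ is refuted, and let $K$ be its block. Taking $V=T\cap O_j$, we see that some rule supports $T\cap(I_j\cup O_j)$. The rule is not of the first kind, as $T\subseteq K$. It is not of the second kind, as $T$ meets $K\cap I_j$. So it was introduced for some $T'\in\delta_j$. The condition on its head gives $T'\cap O_j\subseteq T$, and in particular $T'\subseteq K$. The condition on its body gives $T\cap(I_j\cup O_j)\subseteq T'$. Thus $T\preceq_jT'$, and $T\in\delta_j$ because $\delta_j$ is closed. $\square$

**Theorem 5.6 (Optimality)** *For every architecture, the class of instances without shared rules has rank exactly $\mu(\mathcal L)$, the number of prime contracts. The lower bound holds already for negation-free modules without hidden atoms.*

*Proof.* The upper bound is Theorem 4.7(1). By Proposition 4.4 and Lemma 5.5, $M^*$ is a stable model of $\Pi_1[\delta_1]\oplus\cdots\oplus\Pi_n[\delta_n]$ iff $\delta$ covers $\mathcal L$. By Lemma 5.4, the instances associated with the prime contracts therefore satisfy the hypotheses of Lemma 5.3. $\square$

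A shared rule may dispose of a candidate on behalf of several modules at once. When there are two modules, both know which candidates are affected, and this leads to an exact answer again.

**Theorem 5.7** *For every architecture with $n=2$, the class of all instances has rank exactly $\max_{\mathcal W\subseteq\mathcal L}\mu(\mathcal W)$.*

*Proof.* Here $X\subseteq I_j\cup O_j$ and $\mathcal L_j=\mathcal L$ for $j=1,2$. Given an instance and an interpretation $M$, let $\mathcal W$ be the set of candidates that no shared rule supports under $M$. Shared rules belong to both modules. Hence $\mathcal W$ can be computed from $(\Pi_1,M_1)$ alone, and also from $(\Pi_2,M_2)$ alone. Let $\delta_j$ be the closed set of candidates privately refuted by $\Pi_j$ under $M_j$.

Every defined atom of a shared rule is a link atom. In Definition 4.3, the subset $V\cup(T\cap I_j)$ of $D$ has intersection $T$ with $X$. A shared rule therefore supports this set iff it supports $T$. Consequently, $\Pi_j$ refutes $T$ iff $T\notin\mathcal W$ or $T\in\delta_j$. Proposition 4.4 now gives

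$$M\in\mathrm{SM}(\Pi)\iff M_1\in\mathrm{SM}(\Pi_1),\ M_2\in\mathrm{SM}(\Pi_2),\text{ and }(\delta_1,\delta_2)\text{ covers }\mathcal W.\tag{8}$$

For the upper bound, number the prime covers of each subset of $\mathcal L$ in advance. Let $\sigma_{\lambda,j}(\Pi_j)$ consist of those $M_j\in\mathrm{SM}(\Pi_j)$ for which $\mathcal W$ has a $\lambda$-th prime cover $\gamma$ and $\gamma_j\subseteq\delta_j$. Every closed cover lies above a prime one, so (8) shows that this is a composition scheme of the stated size.

For the lower bound, fix $\mathcal W\subseteq\mathcal L$. For each $T\in\mathcal L\setminus\mathcal W$ with block $K$, add the shared rule $T\leftarrow K\setminus T$ to all modules $\Pi_1[\delta_1]$ and $\Pi_2[\delta_2]$. Any resulting pair is still an instance, and $M_1^*$ and $M_2^*$ remain stable. Under $M^*$, the rule added for $T$ supports $T$ and no other candidate. By (8) and Lemma 5.5, $M^*$ is stable for the composition iff $(\delta_1,\delta_2)$ covers $\mathcal W$. Lemmas 5.4 and 5.3 show that the rank is at least $\mu(\mathcal W)$. $\square$

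### 5.3 Head-Cycle-Free Compositions

Call an architecture *symmetric* if, for atoms $a\in O_j$ and $b\in O_k$ in a common block, $a\in I_k$ holds iff $b\in I_j$. Its *link graph* is the undirected graph on $X$ whose edges are the pairs in a common block for which these conditions hold. Every architecture with two modules is symmetric.

**Theorem 5.8** *For a symmetric architecture, the rank of the class of instances with head-cycle-free composition equals the number of acyclic orientations of the link graph. The same holds for the subclass of normal instances, that is, those with at most one atom in each head.*

*Proof.* A linear order on $X$ induces an acyclic orientation of the link graph. Definition (6) compares only adjacent atoms, so $\gamma^<$ depends only on this orientation. The upper bound follows from Theorem 4.7(2).

For the lower bound, take an acyclic orientation $\omega$. Give each atom $a\in O_j$ the single rule $a\leftarrow B_a$ in module $j$, where $B_a$ is the set of its in-neighbors under $\omega$, taken to be empty if $a\notin X$. By symmetry, $B_a\subseteq I_j$. These tuples and their hybrids are normal instances. Since $\omega$ is acyclic, every non-empty set $U$ of output atoms contains an atom $a$ with $B_a\cap U=\emptyset$. Hence $M^*$ is stable.

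If $\omega\ne\omega'$, some edge is directed from $b$ to $a$ in $\omega$ and from $a$ to $b$ in $\omega'$. Take the module defining $a$ from the instance for $\omega$, and all other modules from the instance for $\omega'$. In this hybrid, $\{a,b\}$ is unfounded under $M^*$. Lemma 5.3 completes the proof. $\square$

## 6. The Cost of Recursion between Two Modules

We now evaluate the ranks for two modules and one block $K$. Put $P=K\cap O_1$ and $Q=K\cap O_2$, with $p=|P|\ge1$ and $q=|Q|\ge1$.

### 6.1 Exact Values

The link graph is the complete bipartite graph on $P$ and $Q$, apart from isolated vertices. Cameron, Glass, Rekvényi, and Schumacher (2014) show that the number of its acyclic orientations is the poly-Bernoulli number

$$B_p^{(-q)}=\sum_{i=0}^{\min(p,q)}(i!)^2\,S(p+1,i+1)\,S(q+1,i+1),$$

where $S(\cdot,\cdot)$ denotes a Stirling number of the second kind. Theorem 5.8 thus gives the following.

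**Corollary 6.1** *The normal instances and the head-cycle-free instances both have rank $B_p^{(-q)}$.*

For $p=q=m$, this number is at most $(2m)!$. It is at least $(m!)^2$, since linear orders alternating between $P$ and $Q$ induce distinct orientations. Its binary logarithm is therefore $2m\log_2m+O(m)$.

For disjunctive modules, identify a candidate $T$ with the pair $(Y,Z)=(T\cap P,T\cap Q)$. Then $\mathcal L$ consists of all pairs with $\emptyset\ne Y\subseteq P$ and $\emptyset\ne Z\subseteq Q$. Descending in $\preceq_1$ shrinks $Z$, and descending in $\preceq_2$ shrinks $Y$. Define a partial order on $\mathcal L$ by

$$(Y',Z')\sqsubseteq(Y,Z)\quad\text{iff}\quad Y'\supseteq Y\text{ and }Z'\subseteq Z .$$

**Theorem 6.2** *The prime contracts are exactly the pairs $(\mathcal J,\mathcal L\setminus\mathcal J)$ in which $\mathcal J$ is a down-set of $(\mathcal L,\sqsubseteq)$. Hence the rank of the instances without shared rules is the number of antichains of this poset.*

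*Proof.* Each such pair is a closed contract, and it is prime because its components are disjoint. Conversely, let $\gamma$ be prime, and let $\mathcal J$ be the down-set generated by $\mathcal L\setminus\gamma_2$. Then $\mathcal L\setminus\mathcal J\subseteq\gamma_2$. Suppose that $(Y',Z')\sqsubseteq(Y,Z)$ and $(Y,Z)\notin\gamma_2$. As $\gamma_2$ is closed, $(Y',Z)\notin\gamma_2$. Thus $(Y',Z)\in\gamma_1$, and $(Y',Z')\in\gamma_1$ because $\gamma_1$ is closed. So $\mathcal J\subseteq\gamma_1$, and minimality gives $\gamma=(\mathcal J,\mathcal L\setminus\mathcal J)$.

Down-sets correspond bijectively to antichains, so the last claim follows from Theorem 5.6. $\square$

**Example 6.3** *For $p=1$, the rank is $2^q$ for normal modules. For disjunctive modules without shared rules, it is one less than the $q$-th Dedekind number, which counts the antichains of $2^Q$. For $q=2$, the two ranks are $4$ and $5$. The additional contract is the one in Example 4.8.*

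### 6.2 Asymptotic Values

Shared rules turn out not to change the leading term of the cost. Let $G$ be the graph on $\mathcal L$ in which distinct candidates are adjacent if they are comparable under $\preceq_1$ or under $\preceq_2$. Let $\iota(\mathcal W)$ be the number of independent sets of $G$ contained in $\mathcal W$.

**Lemma 6.4** *For every $\mathcal W\subseteq\mathcal L$, we have $\mu(\mathcal W)\le\iota(\mathcal W)$.*

*Proof.* We use induction on $|\mathcal W|$. Both numbers are $1$ for $\mathcal W=\emptyset$. Otherwise, choose $T\in\mathcal W$ with the largest number of atoms, and put $\mathcal E_j=\{T'\in\mathcal L\mid T'\preceq_jT\}$.

A prime cover $\gamma$ of $\mathcal W$ satisfies $\mathcal E_j\subseteq\gamma_j$ for some $j$. Choose a prime cover of $\mathcal W\setminus\mathcal E_j$ below $\gamma$, and add $\mathcal E_j$ to its $j$-th component. The result is a closed cover of $\mathcal W$ below $\gamma$, so it equals $\gamma$. Together with the induction hypothesis, this gives

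$$\mu(\mathcal W)\le\mu(\mathcal W\setminus\mathcal E_1)+\mu(\mathcal W\setminus\mathcal E_2)\le\iota(\mathcal W\setminus\mathcal E_1)+\iota(\mathcal W\setminus\mathcal E_2).$$

Every independent set counted on the right omits $T$, and it is counted twice only if it avoids $\mathcal E_1\cup\mathcal E_2$. The right-hand side is thus at most

$$\iota(\mathcal W\setminus\{T\})+\iota(\mathcal W\setminus(\mathcal E_1\cup\mathcal E_2)).$$

By the choice of $T$, the set $\mathcal W\cap(\mathcal E_1\cup\mathcal E_2)$ consists of $T$ and all its neighbors in $\mathcal W$. Hence this sum equals $\iota(\mathcal W)$. $\square$

The independent sets of $G$ are two-part Sperner families. Balogh, Treglown, and Wagner (2016) count such families with the container method of Kleitman and Winston (1982). We claim no novelty for the next estimate, but include a proof of the case we need. It combines that method with the standard device of randomly permuted symmetric chains.

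**Lemma 6.5** *If $p=q=m$ and $w=\binom{2m}{m}$, then $\log_2\iota(\mathcal L)\le(1+o(1))w$.*

*Proof.* Partition $2^P$ and $2^Q$ into symmetric chains, that is, chains whose members have sizes $i,i+1,\dots,m-i$ for some $i$ (de Bruijn, Tengbergen, & Kruyswijk, 1951). Cut each product $E\times E'$ of two chains into $\min(|E|,|E'|)$ *lines*, all of the form $\{Y\}\times E'$ or all of the form $E\times\{Z\}$. The product contains exactly $\min(|E|,|E'|)$ pairs with $|Y|=|Z|$. Hence there are $\sum_i\binom mi^2=w$ lines in total.

Apply independent uniformly random permutations of $P$ and $Q$ to this partition. Consider an edge between $(Y,Z)$ and $(Y,Z')$, where $\emptyset\ne Z\subsetneq Z'$. Its ends lie on one line only if $Z$ and $Z'$ lie on one chain. A chain has at most one set of each size. By symmetry, the probability of this event is therefore at most

$$\min\left\{\binom{|Z'|}{|Z|}^{-1},\ \binom{m-|Z|}{|Z'|-|Z|}^{-1}\right\}\le\frac2m .$$

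Here the first term is used if $|Z'|\ge m/2$, and the second otherwise. Edges of the other kind obey the same bound.

For any $\mathcal F\subseteq\mathcal L$ and any choice of permutations, at least $|\mathcal F|-w$ pairs of elements of $\mathcal F$ lie on a common line, and all these pairs are edges. Taking expectations, $\mathcal F$ spans at least $(|\mathcal F|-w)m/2$ edges. Put $\varepsilon=m^{-1/4}$. If $|\mathcal F|>(1+\varepsilon)w$, it follows that $G[\mathcal F]$ has a vertex of degree at least $\Delta=\varepsilon m/2$.

Given an independent set $\mathcal J$, start with $\mathcal F=\mathcal L$ and repeat the following step while $|\mathcal F|>(1+\varepsilon)w$. Select a vertex of maximum degree in $G[\mathcal F]$, breaking ties by a fixed order. If it is outside $\mathcal J$, delete it from $\mathcal F$. Otherwise, record it and delete it together with its neighbors.

At most $4^m/\Delta$ vertices are recorded. The recorded set determines the entire run, and $\mathcal J$ is the union of this set and a subset of the final $\mathcal F$. For large $m$, we obtain

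$$\iota(\mathcal L)\le2^{(1+\varepsilon)w}\sum_{s\le4^m/\Delta}\binom{4^m}{s}\le2^{(1+\varepsilon)w}\,(\mathrm e\Delta)^{4^m/\Delta}.$$

The logarithm of the last factor is $O(4^mm^{-3/4}\log m)$. This is $o(w)$, since $w\sim4^m/\sqrt{\pi m}$. $\square$

**Theorem 6.6** *Let $p=q=m$, and let $\rho$ be the rank of the class of all instances or of the class of instances without shared rules. Then*

$$\binom{2m}{m}-1\ \le\ \log_2\rho\ \le\ (1+o(1))\binom{2m}{m}.$$

*Proof.* The pairs with $|Y|=|Z|\ge1$ form an antichain of $(\mathcal L,\sqsubseteq)$ with $\binom{2m}{m}-1$ elements. All its subsets are antichains, so Theorem 6.2 gives the lower bound for the smaller class. Theorem 5.7 and Lemmas 6.4 and 6.5 give the upper bound for the larger class. The rank cannot decrease when the class is enlarged, so both bounds hold for both classes. $\square$

By Proposition 5.2, about $2m\log_2m$ new interface atoms are necessary and sufficient to make the natural join correct for normal modules. For disjunctive modules, the corresponding number is asymptotic to $4^m/\sqrt{\pi m}$.

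## 7. Related Work

The splitting-set theorem (Lifschitz & Turner, 1994) was strengthened to module theorems by Oikarinen and Janhunen (2008) and Janhunen et al. (2009). Symmetric splitting carries the idea to first-order formulas (Ferraris, Lee, Lifschitz, & Palla, 2009; Babb & Lee, 2012) and to infinitary formulas (Harrison & Lifschitz, 2016). Fandinno and Lierler (2023) refine the dependency graph using predicate arguments and context, and Fandinno, Lierler, and Schaub (2026) base parametric modules on the resulting intensionality statements. These languages are richer than ours. Their splitting theorems, however, require the cycles of a dependency graph to stay within one part, and Theorem 4.7 has no such requirement.

The closest work in aim is that of Damásio and Moura (2015). Following a problem raised by Moura and Damásio (2014), they allow positive cycles between the non-disjunctive modules of Oikarinen and Janhunen, using models that carry dependency information. Ji et al. (2015) split a program along an arbitrary set of atoms at the price of new atoms. Thus it was already known that additional information can restore compositionality. Our contribution is a theorem for disjunctive modules whose index set depends only on the architecture, together with the exact size that such an index set must have.

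Several ingredients come from earlier work. Critical sets are elementary loops whose witnessing rules apply under one common interpretation. Lemma 3.4 adapts the relationship between elementary loops and minimal unfounded sets established by Gebser et al. (2011), and Theorem 3.5 is a short consequence of that relationship. Proposition 4.4 rests on the principle behind SE-models (Turner, 2003), namely that models of reducts compose by intersection. Projections of such models to an interface appear in the work of Eiter, Tompits, and Woltran (2005). The relation $\preceq_j$ and Lemma 4.5 are counterparts, for unfounded sets, of the head/body ordering and its monotonicity lemma in Woltran (2008). Those papers address program equivalence, and we are not aware of results on the ranks studied here.

Other lower bounds for positive recursion concern different resources. Lifschitz and Razborov (2006) bound the size of equivalent propositional formulas, and Hecher (2022) bounds running time in terms of treewidth. Both rely on complexity-theoretic assumptions. Dynamic programming over tree decompositions stores families of potential counterexamples to minimality (Jakl, Pichler, & Woltran, 2009). Theorem 6.6 shows, without any such assumption, that doubly exponentially many cases must be distinguished at a single interface.

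## 8. Conclusion and Discussion

We have extended the module theorem to all compositions of DLP-functions. Positive recursion between modules replaces the single natural join with a union of joins indexed by contracts. For modules without shared rules, the prime contracts give the smallest possible union in every architecture. We also obtained the exact minimum for two arbitrary modules, and for head-cycle-free compositions in symmetric architectures. Measured in additional interface atoms, disjunction makes recursion across modules exponentially more expensive.

These are worst-case statements about interfaces. The disjunctive modules in the lower bounds can have exponentially many rules, and a particular program may need far fewer contracts, as Example 4.8 shows. Two cases remain without an exact rank: three or more modules with shared rules, and normal modules in architectures that are not symmetric. Theorem 4.7 applies to both, but we do not claim that it is optimal there. We also leave open whether the maximum in Theorem 5.7 is always attained at $\mathcal W=\mathcal L$.
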